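\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title[Irrational canonical pencils]{Irrational canonical pencils of genus at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a surface of general type whose canonical map, or eventual paracanonical map, is composed with an irrational pencil of curves of genus $g$. We prove that $g\leq 4$, with no assumption on $p_g(S)$. We then classify the surfaces with $g=4$. Up to \'etale base change, they form one explicit family over the elliptic curve with $j=0$.
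\end{abstract}

\maketitle

\section{Introduction}

In \cite{Be}, Beauville proved that if the canonical map of a surface of general type with $\chi\geq 21$ is composed with a pencil of curves of genus $g$, then $g\leq 5$. Xiao showed in \cite{X1} that such a pencil, if irrational, is the Albanese pencil and has an elliptic base. In \cite[\S 2.2]{J}, Jiang considered the slightly larger class of surfaces of Albanese dimension one whose eventual paracanonical map is not generically finite. He asked for their classification, and noted that he knew of no example with $g=3$ or $4$. After an \'etale base change, all these surfaces satisfy $q=g$. Here we classify them when $g\geq 4$.

For $(a,b,c)\in\C^3$, consider the sextic curves in $\P(1,1,2)$ with affine equation
\begin{equation}\label{family}
(m^3-1)\big(4y^3-12bx^3y+(12b^2m+c)x^6\big)=\big(3my-1-(a+3bm^2)x^3\big)^2,
\end{equation}
where $x$ has weight $1$, $y$ has weight $2$, and $m$ is a parameter. We say that $(a,b,c)$ is \emph{admissible} if this curve is smooth, hence of genus $4$, for general $m$. This is an open condition, satisfied by $(0,0,1)$. Let $E_0$ be the elliptic curve $w^2=m^3-1$. For an admissible triple, we denote by $S_{a,b,c}\rightarrow E_0$ the relatively minimal fibration with generic fiber (\ref{family}).

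\begin{theo}\label{main}
Let $f:S\rightarrow E$ be a fibration of genus $g$ from a minimal surface of general type onto an elliptic curve, with $q(S)=g$. Then $g\leq 4$. If $g=4$, there are an admissible triple $(a,b,c)$ and an \'etale morphism $E\rightarrow E_0$ such that $S\simeq S_{a,b,c}\times_{E_0}E$ over $E$.

Conversely, every $S_{a,b,c}$ is of general type and has irregularity $4$.
\end{theo}

For a non-trivial fibration of relative irregularity $g-1$ over any base, Xiao's inequality \cite{X3} gives $g\leq 7$; see also \cite{BGN}. Pirola \cite{Pi} discovered that $g=4$ occurs, using cyclic triple covers of elliptic curves with constant Prym variety. The curves (\ref{family}) are covers of this kind. So Theorem \ref{main} says in particular that, over an elliptic base, Pirola's construction is the only one. We deduce the following.

\begin{theo}\label{application}
Let $S$ be a minimal surface of general type. Assume that its canonical map is composed with an irrational pencil or, more generally, that $S$ has Albanese dimension one and its eventual paracanonical map is not generically finite. Let $g$ be the genus of the Albanese fibration. Then:
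\begin{enumerate}
\item $q(S)=1$ and $g\in\{2,3,4\}$;
\item if $g=4$, the Albanese fibration of $S$ and one of the fibrations $S_{a,b,c}\rightarrow E_0$ have a common \'etale base change.
\end{enumerate}
The values $g=2$, $g=3$, and $g=4$ with any admissible triple, all occur with arbitrarily large $p_g(S)$.
\end{theo}

Canonical pencils of genus $2$ and $3$ with unbounded $p_g$ go back to \cite{Be}. The first ones of genus $4$ were constructed by L\"u \cite{Lu}. Xiao's conjecture that genus $5$ does not occur for large $p_g$ is the subject of \cite{Ch}. The bound $g\leq 4$ in (1) is stated in \cite[\S 2.2]{J}, but the argument given there yields $g\leq 5$. Our main contribution is the classification in genus $4$. Genus $2$ fibrations of relative irregularity one were classified by Xiao \cite[\S 3]{X2}. We do not enumerate the surfaces with $g=3$.

In Section 2, we collect the facts we need about one-forms on $S$. We exclude genus $5$ in Section 3. We treat genus $4$ and finish the proof of Theorem \ref{main} in Section 4. Theorem \ref{application} is proved in Section 5.

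\section{Notation and preliminaries}

We work over $\C$. A fibration is a surjective morphism with connected fibers. We will use three known theorems.

\begin{theo}[{\cite{Fu}, \cite[Theorem A]{PPS}}]\label{decomposition}
Let $f:S\rightarrow E$ be a fibration from a smooth projective surface onto an elliptic curve. Then $f_*\omega_S=\cA\oplus\bigoplus_iQ_i$, where $\cA$ is ample or zero and the $Q_i$ are torsion line bundles. Moreover $\deg\cA=\chi(\cO_S)$, and exactly $q(S)-1$ of the $Q_i$ are trivial.
\end{theo}

\begin{theo}[Bogomolov, Miyaoka, Yau; see \cite{Mi}]\label{BMY}
A minimal surface of general type satisfies $K_S^2\leq 9\chi(\cO_S)$. If equality holds, then $S$ is a ball quotient, and so contains no curve of geometric genus $\leq 1$.
\end{theo}

\begin{theo}[Castelnuovo, de Franchis; see {\cite[IV.5]{BHPV}}]\label{CdF}
Let $W\subset H^0(S,\Omega_S^1)$ be a subspace of dimension $\geq 2$ on which the wedge product vanishes. Then $W$ is pulled back by a fibration of $S$ onto a curve.
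\end{theo}

Until the end of \S\ref{rankone}, $f:S\rightarrow E$ is as in Theorem \ref{main}. We write $\chi=\chi(\cO_S)>0$ and denote by $C$ a general fiber. We fix a nonzero holomorphic form $dt$ on $E$, and a dot denotes $d/dt$. For a two-form $\sigma$ on $S$ which is regular near $C$, we write $\sigma/dt$ for the induced element of $H^0(C,\omega_C)$.

By Theorem \ref{decomposition},
$$f_*\omega_S=L\oplus\cO_E^{\oplus(g-1)},$$
where $L$ is a line bundle of degree $\chi$. We fix a nonzero $\omega\in H^0(E,L)$, regarded as a two-form on $S$, and put $\omega_0=\omega/dt$. Let $V$ be a complement of $\C\,dt$ in $H^0(S,\Omega^1_S)$.

\begin{lemm}\label{structure}
We have $H^0(C,\omega_C)=\C\omega_0\oplus V|_C$. There are alternating $\C$-bilinear maps $\gamma:V\times V\rightarrow V$ and $\lambda:V\times V\rightarrow\C(E)$ such that
\begin{equation}\label{wedge}
\alpha\wedge\beta=dt\wedge\gamma(\alpha,\beta)+\lambda(\alpha,\beta)\,\omega .
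\end{equation}
For any $\alpha_1,\alpha_2,\alpha_3\in V$, we have in $H^0(C,\omega_C^{2})$
\begin{equation}\label{quadric}
\sum_{\mathrm{cyclic}}\alpha_1\cdot\big(\gamma(\alpha_2,\alpha_3)+\lambda(\alpha_2,\alpha_3)\,\omega_0\big)=0 .
\end{equation}
\end{lemm}

\begin{proof}
Suppose that $\alpha\in V$ and $\sigma=dt\wedge\alpha$ lies in $H^0(E,L)$. Since $H^1(E,L)=0$, the class of $\sigma\wedge d\bar t$ in $H^1(S,\omega_S)$ vanishes. Hence $\int_S\sigma\wedge\bar\sigma=0$, so $\sigma=0$ and $\alpha=0$.

Therefore $dt\wedge V$ projects isomorphically onto $H^0(E,\cO_E^{\oplus(g-1)})$, and $f_*\omega_S=L\oplus\big((dt\wedge V)\otimes\cO_E\big)$. This gives the first two assertions. Any three one-forms on a surface satisfy $\sum_{\mathrm{cyclic}}\alpha_1\otimes(\alpha_2\wedge\alpha_3)=0$, which gives (\ref{quadric}).
\end{proof}

The forms $(\alpha\wedge\beta)/dt$ are the adjoint forms of Collino and Pirola \cite{CP}. What is special to an elliptic base is that $\gamma$ does not depend on the fiber.

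\begin{lemm}\label{pencil}
Assume that $g\geq 4$.
\begin{enumerate}
\item The wedge product is not identically zero on $V$.
\item The curve $C$ is not hyperelliptic.
\item Let $g=4$, and let $\alpha,\beta\in H^0(S,\Omega_S^1)$ have independent restrictions to $C$. If $\alpha\wedge\beta=0$, then the rational function $\alpha/\beta$ has even degree on $C$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $S\rightarrow B$ be a fibration with $g(B)\geq 2$ which does not contract $C$. Then $dt$ is not a pullback from $B$, so $g(B)\leq g-1$. Hence $C\rightarrow B$ has degree $\geq 2$ and $g-1\geq 2(g(B)-1)$. Thus $g(B)<g-1$, and $g(B)=2$ if $g=4$. Now (1) and (3) follow from Theorem \ref{CdF}, since the canonical map of a curve of genus $2$ has degree $2$.

If $C$ is hyperelliptic, the hyperelliptic involution acts on $S$, and acts by $-1$ on $H^0(S,\omega_S)$. We may take for $V$ the space of anti-invariant one-forms. Their wedge products are invariant, hence zero. This contradicts (1).
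\end{proof}

The next estimate follows the method of \cite{Be}.

\begin{lemm}\label{numerical}
Write $\operatorname{div}(\omega_0)=\sum_iz_ip_i$, where the $p_i\in C$ are distinct and $z_i\geq 1$. Then
$$2g-2+\sum_i\frac{z_i}{z_i+1}<9 .$$
In particular $g\leq 5$. If $g=5$, then $\omega_0$ has a single zero. If $g=4$, then $\omega_0$ has a multiple zero.
\end{lemm}

\begin{proof}
The inclusion $L\subset f_*\omega_S$ gives $K_S\sim f^*L+Z$, with $Z$ effective and $Z|_C=\operatorname{div}(\omega_0)$. Let $\Gamma$ be a horizontal component of $Z$, of multiplicity $z$ and of degree $d$ over $E$. Then $K_S\cdot\Gamma\geq d\chi+z\Gamma^2$. By adjunction,
$$(z+1)K_S\cdot\Gamma\geq d\chi+z(2p_a(\Gamma)-2)\geq d\chi .$$
Since $K_S$ is nef,
$$K_S^2=(2g-2)\chi+K_S\cdot Z\geq\Big(2g-2+\sum_i\frac{z_i}{z_i+1}\Big)\chi ,$$
and the inequality is strict if some $\Gamma$ has $p_a(\Gamma)\geq 2$. We conclude by Theorem \ref{BMY}.
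\end{proof}

\section{The genus five case}

\begin{prop}\label{five}
We have $g\neq 5$.
\end{prop}

\begin{proof}
Assume that $g=5$. By Lemma \ref{numerical}, there is a section $\Gamma$ of $f$ such that $\operatorname{div}(\omega_0)=8p$, where $p=\Gamma\cap C$. We take for $V$ the space of one-forms whose pullback to $\Gamma$ is zero.

Since $|K_C|$ is free and $\omega_0(p)=0$, a general $\alpha\in V$ restricts to a form on $C$ which does not vanish at $p$. Fix such an $\alpha$ and let $M=\gamma(\alpha,\cdot)\in\operatorname{End}(V)$. We will show that $M=0$.

For $\beta\in V$, let $z_\beta$ be the primitive of $\beta$ near $p$ which vanishes on $\Gamma$. Then $t$ and $\zeta=z_\alpha$ are local coordinates, and
$$z_\beta=\sum_{k\geq 1}c_k(\beta)\zeta^k .$$
The function $\partial_\zeta z_\beta=(dt\wedge\beta)/(dt\wedge\alpha)$ and the vector field $\partial_\zeta$ are rational on $S$. Hence each $c_k(\beta)$ is a rational function on $\Gamma\simeq E$. Moreover $h^0(K_C-7p)=h^0(p)=1$, so
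\begin{equation}\label{order}
c_1(\beta)=\cdots=c_7(\beta)=0\quad\Longrightarrow\quad\beta=0 .
\end{equation}
Equation (\ref{wedge}) gives $-\partial_tz_\beta\equiv\partial_\zeta z_{M\beta}\pmod{\zeta^8}$. With $c_0=0$, this reads
\begin{equation}\label{recursion}
\dot c_k(\beta)=-(k+1)\,c_{k+1}(M\beta),\qquad 0\leq k\leq 7 .
\end{equation}

If $M\beta=s\beta$ with $s\neq 0$, then (\ref{recursion}) gives successively $c_1(\beta)=0,\dots,c_7(\beta)=0$, so $\beta=0$. Hence $M$ is nilpotent.

If $M\neq 0$, choose $\beta$ with $M\beta\neq 0$ and $M^2\beta=0$. By (\ref{recursion}) for $M\beta$, the functions $c_k(M\beta)$ are constant for $k\leq 7$. By (\ref{recursion}) for $\beta$, the derivatives $\dot c_k(\beta)$ are then constant for $k\leq 6$. They are zero, since $dt$ is not the differential of a rational function. Thus $c_1(M\beta)=\cdots=c_7(M\beta)=0$, which contradicts (\ref{order}).

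So $M=0$ for general $\alpha$, that is, $\gamma=0$. Applying (\ref{quadric}) to three independent forms, we get $\lambda=0$. This contradicts Lemma \ref{pencil} (1).
\end{proof}

For a related non-existence theorem, concerning Teichm\"uller curves in genus $5$, see \cite{Mo, AN}.

\section{The genus four case}

Assume that $g=4$. By Lemma \ref{pencil} (2), the canonical curve $C\subset\P^3$ is the complete intersection of an irreducible quadric and a cubic. If the quadric is a cone, $C$ does not pass through its vertex.

Choose a basis $\alpha_1,\alpha_2,\alpha_3$ of $V$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, we write (\ref{wedge}) as
\begin{equation}\label{matrix}
\alpha_j\wedge\alpha_k=dt\wedge\sum_lN_{il}\alpha_l+\lambda_i\,\omega ,
\end{equation}
where $N$ is a constant matrix and $\lambda_i\in\C(E)$. Adding constant multiples of $dt$ to the $\alpha_i$ changes $N$ by an arbitrary skew-symmetric matrix. We may therefore assume that $N$ is symmetric. A change of basis acts on $N$ by congruence and by multiplication by its determinant, so the rank of $N$ is the only invariant.

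By (\ref{quadric}), $C$ satisfies the equation
\begin{equation}\label{Q}
\sum_{i,l}N_{il}\alpha_i\alpha_l+\omega_0\sum_i\lambda_i\alpha_i=0 .
\end{equation}
If $N=0$, then all $\lambda_i$ vanish, against Lemma \ref{pencil} (1). Hence $N\neq 0$, and (\ref{Q}) is the irreducible quadric containing $C$.

When $\lambda_3\neq 0$, we will use the following notation:
$$n=\lambda_1/\lambda_3,\qquad m=\lambda_2/\lambda_3,\qquad\eta=\alpha_3+n\alpha_1+m\alpha_2 .$$
Thus $\eta$ is a rational one-form on $S$. We define $x,y\in\C(S)$ by $\alpha_1|_C=x\eta|_C$ and $\alpha_2|_C=y\eta|_C$. Then
\begin{equation}\label{deta}
d\eta=h\,dt\wedge\eta,\qquad\text{where } h=\dot nx+\dot my .
\end{equation}
Let $(\partial,D)$ be the frame of rational vector fields dual to $(dt,\eta)$. Equation (\ref{deta}) is equivalent to $[\partial,D]=-hD$. For $F\in\C(E)[x,y]$, subscripts denote partial derivatives, and $\theta F=xF_x+yF_y$.

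\subsection{} We first exclude the ranks $3$ and $2$.

\begin{lemm}\label{rank3}
We have $\rank N\neq 3$.
\end{lemm}

\begin{proof}
Otherwise we may assume that $N$ is the identity. By Lemma \ref{numerical}, there are local coordinates $(t,\zeta)$ at some point $p\in C$ such that $\omega$ is divisible by $\zeta^2$. Write $\alpha_i=u_i\,dt+v_i\,d\zeta$, and regard $u$ and $v$ as maps to $\C^3$. Since the $\alpha_i$ are closed, $u_\zeta=v_t$. By (\ref{matrix}),
$$u\times v\equiv v\pmod{\zeta^2}.$$
Hence $v\cdot v\equiv u\cdot v\equiv 0\pmod{\zeta^2}$ for the standard bilinear form. Differentiating, we find at $p$ that
$$v\cdot v_\zeta=0\qquad\text{and}\qquad u\cdot v_\zeta=-u_\zeta\cdot v=-v_t\cdot v=0 .$$

We have $v(p)\neq 0$ because $|K_C|$ is free. So $u(p)$ and $v(p)$ are independent, and their common orthogonal is the line $\C v(p)$. Therefore $v_\zeta(p)\in\C v(p)$. As $\omega_0$ vanishes to order $\geq 2$ at $p$, the canonical map of $C$ is not an immersion at $p$. This contradicts Lemma \ref{pencil} (2).
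\end{proof}

\begin{lemm}\label{rank2}
We have $\rank N\neq 2$.
\end{lemm}

\begin{proof}
Otherwise we may assume that
\begin{gather*}
\alpha_2\wedge\alpha_3=dt\wedge\alpha_2+\lambda_1\omega,\qquad
\alpha_3\wedge\alpha_1=dt\wedge\alpha_1+\lambda_2\omega,\\
\alpha_1\wedge\alpha_2=\lambda_3\omega .
\end{gather*}
The quadric is $2\alpha_1\alpha_2+\omega_0\sum\lambda_i\alpha_i=0$. If $\lambda_3=0$, it is a cone over a conic on which $\alpha_1/\alpha_2$ is a coordinate. Then $\alpha_1/\alpha_2$ has degree $3$ on $C$, against Lemma \ref{pencil} (3).

So $\lambda_3\neq 0$. Then $\omega_0$ is proportional to $xy\,\eta|_C$, and $(x,y)$ embeds $C$ in $\P^1\times\P^1$ as a smooth curve of bidegree $(3,3)$. Let $F=\sum p_{ij}x^iy^j\in\C(E)[x,y]$ be its equation. By adjunction we can scale $F$ so that $\eta|_C=dx/F_y$, that is,
$$Dx=F_y,\qquad Dy=-F_x .$$
The three relations above give $\alpha_1\wedge(\eta-dt)=0$ and $\alpha_2\wedge(\eta+dt)=0$. Hence
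$$\alpha_1=x(\eta-dt),\qquad\alpha_2=y(\eta+dt).$$
Since these forms are closed, (\ref{deta}) gives
\begin{equation}\label{flow2}
\partial x=-F_y-hx,\qquad\partial y=-F_x-hy .
\end{equation}
The situation is symmetric under the exchange of $(\alpha_1,x,n)$ and $(\alpha_2,y,m)$, combined with $t\mapsto -t$ and $F\mapsto -F$. We put $\mu=\dot m/2$ and $\nu=\dot n/2$.

\medskip
\noindent{\bf Step 1.} {\em We have $\mu\nu\neq 0$.}

If $m$ is constant, then $\beta=\alpha_3+m\alpha_2-dt$ is holomorphic and $\beta\wedge\alpha_1=0$. But $\beta/\alpha_1=1/x-n$ has degree $3$ on $C$, against Lemma \ref{pencil} (3). By symmetry, $n$ is not constant either.

\medskip
\noindent{\bf Step 2.} {\em The coefficient of $y^2$ in $F$ is $\mu x$, and the coefficient of $x^2$ is $\nu y$.}

Write $F=\sum_jr_j(x)y^j$, and let $\Tr$ be the trace for the degree $3$ map $(f,x):S\dashrightarrow E\times\P^1$. The trace of a holomorphic one-form is holomorphic, so it is a constant multiple of $dt$. We have
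$$\Tr\frac{1}{F_y}=\Tr\frac{y}{F_y}=0,\qquad\Tr\frac{y^2}{F_y}=\frac{1}{r_3},\qquad\Tr y=-\frac{r_2}{r_3}.$$
By (\ref{flow2}), $\eta-dt=(dx+hx\,dt)/F_y$. Hence $\Tr(\eta-dt)=0$, $\Tr\alpha_1=0$, and
$$\Tr\alpha_2=\kappa\,dt,\qquad\Tr\alpha_3=(3-m\kappa)\,dt,\qquad\text{where }\kappa=\frac{2\mu x-2r_2}{r_3}.$$
Both $\kappa$ and $3-m\kappa$ are constant, and $m$ is not. So $\kappa=0$ and $r_2=\mu x$. The other assertion follows by symmetry.

\medskip
\noindent{\bf Step 3.} {\em The curve $C$ cannot be smooth.}

By Step 2, $F=x^3P+\nu x^2y+xR+T$, where
\begin{gather*}
P=p_{33}y^3+p_{31}y+p_{30},\qquad R=p_{13}y^3+\mu y^2+p_{11}y+p_{10},\\
T=p_{03}y^3+p_{01}y+p_{00}.
\end{gather*}
Since $p_{23}=p_{32}=0$ and $(\infty,\infty)$ is not a singular point of $C$, we have $p_{33}\neq 0$.

Applying $\partial$ to the equation $F=0$, we find $H\in\C(E)[x,y]$ of bidegree at most $(2,2)$ with
\begin{equation}\label{identity2}
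\tfrac12F_t+HF=F_xF_y+(\nu x+\mu y)\,\theta F .
\end{equation}
The coefficients of $x^5$ and $x^4$ show that $H=3P_yx^2+6\nu x+H_0(y)$. By symmetry, $H_0=3p_{13}y^2+6\mu y+h_0$ with $h_0\in\C(E)$. The coefficients of $x^3$ and $x^2$ in (\ref{identity2}) now read
\begin{align}
\tfrac12P_t&=P\,(3R_y+3\mu y-H_0)+P_y\,(\mu y^2-2R)-\nu^2y,\label{x3}\\
\tfrac12\dot\nu y&=3(PT_y-P_yT)+\nu\,(3yR_y-4R+3\mu y^2-yH_0).\label{x2}
\end{align}
We take the coefficient of $y^2$ in (\ref{x3}), and those of $y^3$, $y^2$ and $1$ in (\ref{x2}):
\begin{align}
p_{33}p_{10}&=p_{13}p_{30}+\tfrac13\mu p_{31},\label{e1}\\
p_{33}p_{01}&=p_{31}p_{03}+\tfrac13\nu p_{13},\label{e2}\\
p_{33}p_{00}&=p_{30}p_{03}-\tfrac19\mu\nu,\label{e3}\\
4\nu p_{10}&=3(p_{30}p_{01}-p_{31}p_{00}).\label{e4}
\end{align}
Multiplying (\ref{e4}) by $p_{33}$ and using (\ref{e2}), (\ref{e3}) and then (\ref{e1}), we get
$$4\nu p_{33}p_{10}=\nu\big(p_{13}p_{30}+\tfrac13\mu p_{31}\big)=\nu p_{33}p_{10}.$$
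So $p_{10}=0$, and by symmetry $p_{01}=0$. Since $(0,0)$ is not a singular point of $C$, we have $p_{00}\neq 0$. Then $p_{31}=0$ by (\ref{e4}).

The coefficient of $y$ in (\ref{x3}) now gives $3\mu p_{30}=\nu^2$. By symmetry $3\nu p_{03}=\mu^2$. Hence $9p_{30}p_{03}=\mu\nu$, and (\ref{e3}) gives $p_{33}p_{00}=0$. This is a contradiction.
\end{proof}

\subsection{}\label{rankone} We now solve the remaining case, where $\rank N=1$.

\begin{prop}\label{uniqueness}
There are an admissible triple $(a,b,c)$ and an \'etale morphism $E\rightarrow E_0$ such that $S\simeq S_{a,b,c}\times_{E_0}E$.
\end{prop}

\begin{proof}
We may assume that
\begin{equation}\label{normal1}
\alpha_2\wedge\alpha_3=dt\wedge\alpha_1+\lambda_1\omega,\qquad
\alpha_3\wedge\alpha_1=\lambda_2\omega,\qquad
\alpha_1\wedge\alpha_2=\lambda_3\omega .
\end{equation}
This normal form is preserved by the action of $\mathrm{SL}_2(\C)$ on $(\alpha_2,\alpha_3)$. The quadric $\alpha_1^2+\omega_0\sum\lambda_i\alpha_i=0$ is irreducible, so $(\lambda_2,\lambda_3)\neq(0,0)$. We may therefore assume that $\lambda_3\neq 0$.

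Then $\omega_0$ is proportional to $x^2\eta|_C$, and $C$ is a smooth sextic $G=0$ in $\P(1,1,2)$, where
\begin{gather*}
G=y^3+g_2y^2+g_1y+g_0,\\
g_2=\sum_{i=0}^2A_ix^i,\qquad g_1=\sum_{i=0}^4B_ix^i,\qquad g_0=\sum_{i=0}^6C_ix^i,
\end{gather*}
with coefficients in $\C(E)$. By adjunction, there is a nonzero $k\in\C(E)$ such that $F=kG$ satisfies $Dx=F_y$ and $Dy=-F_x$.

\medskip
\noindent{\bf Step 1.} {\em We have}
\begin{equation}\label{star}
F_t+F_y^2-h\,\theta F=(F_{yy}-4h)\,F .
\end{equation}

By (\ref{normal1}), $\eta\wedge\alpha_1=0$ and $\alpha_2\wedge\eta=dt\wedge\alpha_1$. Hence
\begin{equation}\label{forms}
\alpha_1=x\eta,\qquad\alpha_2=y\eta+x\,dt .
\end{equation}
Given (\ref{deta}), these two forms are closed if and only if
\begin{equation}\label{flow1}
\partial x=-hx,\qquad\partial y=F_y-hy .
\end{equation}
Applying $\partial$ to $F=0$, we get $F_t+F_y^2-h\,\theta F=HF$, where $H$ is a polynomial of degree $\leq 1$ in $y$. We differentiate this identity with respect to $y$ and restrict to $S$:
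$$\partial(F_y)=(H-F_{yy}+h)F_y+\dot m\,\theta F .$$
On the other hand $D(hx)=hF_y+x(\dot nF_y-\dot mF_x)$. Therefore
\begin{equation}\label{commutator}
[\partial,D]\,x=\partial(F_y)+D(hx)=(H-F_{yy}+3h)\,Dx .
\end{equation}
Since $[\partial,D]=-hD$, the polynomial $H-F_{yy}+4h$ vanishes on $S$. It has degree $\leq 1$ in $y$, so it is zero.

\medskip
\noindent{\bf Step 2.} {\em We may assume that $G$ is a polynomial in $x^3$ and $y$.}

We compare the coefficients of the powers of $y$ in (\ref{star}). The coefficient of $y^4$ gives
\begin{equation}\label{y4}
\dot m=-3k .
\end{equation}
In particular $m$ is not constant. We put $\delta=k^{-1}d/dt=-3\,d/dm$. The coefficient of $y^3$ gives $\delta k/k+3\theta g_2-2g_2+x\,\delta n=0$, that is,
\begin{equation}\label{y3}
\delta k=2A_0k,\qquad\delta n=-A_1,\qquad A_2=0 .
\end{equation}
Given these relations, the coefficients of $y^2$, $y$ and $1$ become
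\begin{align}
\delta g_2+3(\theta g_1-3g_1)+(2A_0+A_1x)^2&=0,\label{I}\\
\delta g_1+3(\theta g_0-6g_0)+4A_0g_1+A_1x(\theta g_1-g_1)&=0,\label{II}\\
\delta g_0+g_1^2+A_1x(\theta g_0-6g_0)&=0.\label{III}
\end{align}
Equation (\ref{I}) says that
$$\delta A_0=9B_0-4A_0^2,\quad\ \delta A_1=6B_1-4A_0A_1,\quad\ B_2=\tfrac13A_1^2,\quad\ B_4=0 .$$
The coefficients of $x$ and $x^2$ in (\ref{II}) then give
$$15C_1=\delta B_1+4A_0B_1-A_1B_0,\qquad C_2=\tfrac13A_1B_1-\tfrac19A_0A_1^2 .$$
We substitute these values in the coefficient of $x^2$ in (\ref{III}), and obtain
$$0=\delta C_2+B_1^2+2B_0B_2-5A_1C_1=3\big(B_1-\tfrac23A_0A_1\big)^2=\tfrac1{12}(\delta A_1)^2 .$$

Hence $A_1$ is a constant. Replacing $\alpha_2$ by $\alpha_2+\frac13A_1\alpha_1$ preserves the normal form (\ref{normal1}), as well as $m$, $\eta$ and $x$. It replaces $y$ by $y+\frac13A_1x$. So we may assume that $A_1=0$. Then $B_1=B_2=B_4=0$, and (\ref{II}) gives $C_1=C_2=C_4=C_5=0$. The equations (\ref{I})--(\ref{III}) reduce to
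\begin{gather}
\delta A_0=9B_0-4A_0^2,\qquad\delta B_0=18C_0-4A_0B_0,\qquad\delta C_0=-B_0^2,\label{ode1}\\
\delta B_3=9C_3-4A_0B_3,\qquad\delta C_3=-2B_0B_3,\qquad\delta C_6=-B_3^2 .\label{ode2}
\end{gather}

\medskip
\noindent{\bf Step 3.} {\em The function $m$ lifts to an \'etale morphism $E\rightarrow E_0$, after a change of basis.}

Near a general point of $E$ we take $m$ as a coordinate, and a prime denotes $d/dm$. Let $\varphi=\dot m^2=9k^2$. By (\ref{y3}) and the first two equations of (\ref{ode1}),
\begin{equation}\label{sol1}
A_0=-\frac{3\varphi'}{4\varphi},\qquad B_0=\frac{\varphi''}{4\varphi},\qquad C_0=-\frac{\varphi'''}{24\varphi}.
\end{equation}
The third equation of (\ref{ode1}) becomes
\begin{equation}\label{invariant}
2\varphi\varphi''''-2\varphi'\varphi'''+(\varphi'')^2=0 .
\end{equation}
Its derivative is $2\varphi\varphi^{(5)}=0$. So $\varphi=\sum_{i=0}^4e_im^i$ is a polynomial, and (\ref{invariant}) says that $12e_0e_4-3e_1e_3+e_2^2=0$.

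Since $dt=dm/\sqrt{\varphi(m)}$ has no pole on $E$, the binary quartic $\varphi$ has four distinct roots in $\P^1$. The vanishing of its quadratic invariant means that they are equianharmonic. The action of $\mathrm{SL}_2(\C)$ on $(\alpha_2,\alpha_3)$ changes $m$ by an arbitrary M\"obius transformation. After such a change, and after repeating Step 2, we may assume that $\varphi$ is a constant multiple of $m^3-1$. Then $m$ and a constant multiple of $\dot m$ define a non-constant, hence \'etale, morphism $E\rightarrow E_0$.

\medskip
\noindent{\bf Step 4.} {\em The generic fiber is of the form (\ref{family}).}

The formulas (\ref{sol1}) are unchanged when $\varphi$ is scaled, so we now put $\varphi=m^3-1$. Let $U=\varphi B_3$. Then (\ref{ode2}) is equivalent to
$$C_3=-\frac{U'}{3\varphi},\qquad(m^3-1)U''-3m^2U'+3mU=0,\qquad C_6'=\frac{U^2}{3\varphi^2}.$$
The linear equation has the solutions $m$ and $m^3+2$. Moreover
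$$\Big(\frac{1}{\varphi}\Big)'=-\frac{3m^2}{\varphi^2},\quad\ \Big(\frac{m^2}{\varphi}\Big)'=-\frac{m(m^3+2)}{\varphi^2},\quad\ \Big(\frac{m^4-4m}{\varphi}\Big)'=\frac{(m^3+2)^2}{\varphi^2}.$$
Hence the general solution is
\begin{align*}
U&=\tfrac32\big(am+b(m^3+2)\big),\\
4\varphi\,C_6&=c\varphi-a^2-6abm^2+3b^2(m^4-4m),
\end{align*}
with $a,b,c\in\C$. Therefore
\begin{align*}
4\varphi\,G&=4\varphi y^3-(3my-1)^2+\big(4Uy-\tfrac43U'\big)x^3+4\varphi\,C_6\,x^6\\
&=\varphi\big(4y^3-12bx^3y+(12b^2m+c)x^6\big)-\big(3my-1-(a+3bm^2)x^3\big)^2 .
\end{align*}
The triple is admissible because $C$ is smooth. The surfaces $S$ and $S_{a,b,c}\times_{E_0}E$ are relatively minimal over $E$ with the same generic fiber, so they are isomorphic.
\end{proof}

\subsection{} It remains to prove the converse.

\begin{prop}\label{existence}
For every admissible triple, $S_{a,b,c}$ is a minimal surface of general type with $q=4$. Its automorphism $\rho:(x,y)\mapsto(e^{2\pi i/3}x,y)$ fixes no holomorphic one-form except those coming from $E_0$.
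\end{prop}

\begin{proof}
Write $S=S_{a,b,c}$. Put $dt=dm/w$, $k=-w/3$, $n=0$ and $h=wy$. Let $F=kG$, with $G$ as in Step 4 above. Then (\ref{y4})--(\ref{III}) hold, and hence so does (\ref{star}). Therefore the vector fields
$$\partial=\partial_t-hx\,\partial_x+(F_y-hy)\,\partial_y,\qquad D=F_y\,\partial_x-F_x\,\partial_y$$
are tangent to $F=0$ and form a rational frame on $S$. Their bracket is vertical, so (\ref{commutator}) gives $[\partial,D]=-hD$.

Let $(dt,\eta)$ be the dual frame. Then (\ref{deta}) and (\ref{flow1}) hold. So the rational forms $\alpha_1,\alpha_2$ defined by (\ref{forms}) are closed, and so is $\alpha_3=\eta-m\alpha_2$.

On a general fiber $C$, the forms $\eta,x\eta,y\eta,x^2\eta$ are a basis of $H^0(C,\omega_C)$. Hence the $\alpha_i|_C$ are holomorphic and span $\langle\eta,x\eta,y\eta\rangle$. By Stokes' theorem their periods are locally constant as $C$ varies. So their classes in $H^1(C,\C)$ are monodromy invariant. By the invariant cycle theorem, they are the restrictions of holomorphic forms $\beta_1,\beta_2,\beta_3$ on $S$. Thus $q(S)\geq 4$.

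We claim that $\chi(\cO_S)>0$. Otherwise $S\rightarrow E_0$ is a fiber bundle \cite[III.18.2]{BHPV}. Its monodromy is a finite group of automorphisms of $C$ whose quotient has genus $\geq 3$, so it is trivial by Hurwitz' formula. Then $S=C\times E_0$, and we may take the $\beta_i$ to be pulled back from $C$. The forms $\alpha_i-\beta_i$ are closed and vanish on the fibers, so they equal $s_i\,dt$ with $s_i\in\C(E_0)$. Hence $(\alpha_1\wedge\alpha_2)/dt\in\langle x\eta,y\eta\rangle$. But $(\alpha_1\wedge\alpha_2)/dt=-x^2\eta$ by (\ref{forms}). This proves the claim.

Now $q(S)=4$ by Theorem \ref{decomposition}. The divisor $K_S=K_{S/E_0}$ is nef, and $K_S^2\geq 3\chi(\cO_S)>0$ by the slope inequality \cite{X3}. Finally, $\rho$ multiplies $\eta|_C=dx/F_y$ and $y\eta|_C$ by $e^{2\pi i/3}$, and $x\eta|_C$ by $e^{4\pi i/3}$.
\end{proof}

Theorem \ref{main} follows from Lemmas \ref{numerical}, \ref{rank3} and \ref{rank2}, and Propositions \ref{five}, \ref{uniqueness} and \ref{existence}.

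\section{Canonical and paracanonical maps}

Let $S$ be a minimal surface of general type and of Albanese dimension one, with Albanese morphism $a_S$ and Albanese fibration $f:S\rightarrow B$. Eventual maps were introduced in \cite{BPS}. Following \cite[\S 2]{J}, the \emph{eventual paracanonical map} of $S$ is the relative evaluation map defined by the M-regular summand of $a_{S*}\omega_S$. When $q(S)=1$, this is the map $S\dashrightarrow\P(\cA)$, with $\cA$ as in Theorem \ref{decomposition}.

\begin{lemm}\label{reduction}
The eventual paracanonical map fails to be generically finite if and only if $q(S)=1$ and $\rank\cA=1$. Moreover, the canonical map of a minimal surface of general type is composed with an irrational pencil if and only if $q=1$, $\rank\cA=1$ and $p_g\geq 2$.
\end{lemm}

\begin{proof}
The first assertion is contained in \cite[\S 2.2]{J}. Indeed, the map is generically finite exactly when the M-regular summand has rank $\geq 2$ on $B$. If $q(S)\geq 2$, this summand is all of $a_{S*}\omega_S$. If $q(S)=1$, it is $\cA$, which is nonzero because $\chi(\cO_S)>0$.

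Suppose that the canonical map is composed with an irrational pencil. By \cite{X1}, $q=1$ and the pencil is $f$. All sections of $\cA$ then lie in one line subbundle $L$. So $\deg L=h^0(L)=h^0(\cA)=\deg\cA$. An ample bundle has no nonzero quotient bundle of degree $0$, so $\cA=L$. Conversely, if $q=1$, then $H^0(S,\omega_S)=H^0(B,\cA)$. So the canonical map factors through $f$ when $\rank\cA=1$.
\end{proof}

\begin{exam}\label{low}
Let $g\in\{2,3\}$. Let $C$ be a hyperelliptic curve of genus $g$ with an involution $\iota$ such that $C/\iota$ has genus $g-1$. We can take a bielliptic curve of genus $2$, or an \'etale double cover of a curve of genus $2$. Let $C'\rightarrow E_1$ be a ramified double cover of an elliptic curve, with involution $\iota'$.

The quotient $(C\times C')/(\iota,\iota')$ has at most nodes. Its minimal resolution $S_1$ is a minimal surface of general type with $q(S_1)=g$, fibered over $E_1$ in curves of genus $g$. The hyperelliptic involution of $C$ induces an automorphism $\rho$ of $S_1$ over $E_1$, which fixes no holomorphic one-form except those coming from $E_1$. Quotients of products of this kind already appear in \cite{Be}.
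\end{exam}

\begin{proof}[Proof of Theorem \ref{application}]
By Lemma \ref{reduction}, $q(S)=1$ and
$$f_*\omega_S=L\oplus Q_1\oplus\cdots\oplus Q_{g-1},$$
with $L$ ample and the $Q_i$ torsion. We turn the torsion summands into one-forms by an \'etale base change, as in the proof of \cite[Proposition 3.2]{JS}. Let $E\rightarrow B$ be an isogeny which trivializes all the $Q_i$. Then $S\times_BE$ is minimal and of general type, and has irregularity $g$ by Theorem \ref{decomposition}. Theorem \ref{main} gives (1) and (2).

For the last assertion, let $(S_1\rightarrow E_1,\rho)$ be as in Example \ref{low} or Proposition \ref{existence}, and let $r\in\{2,3\}$ be the order of $\rho$. Choose an isogeny $E_2\rightarrow E_1$ whose kernel contains a point $\varepsilon$ of order $r$, and let $d$ be its degree. Let $S_2=S_1\times_{E_1}E_2$. By Theorem \ref{decomposition}, $q(S_2)=g$, so all holomorphic one-forms on $S_2$ come from $S_1$.

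The automorphism of $S_2$ given by $\rho$ and the translation by $\varepsilon$ generates a free action of $\mathbb{Z}/r\mathbb{Z}$. The quotient $S$ is a minimal surface of general type with $q(S)=1$. Its Albanese fibration $S\rightarrow E_2/\langle\varepsilon\rangle$ has $S_2\rightarrow E_2$ as an \'etale base change. Hence its ample summand $\cA$ has rank one, and Lemma \ref{reduction} applies. Finally $p_g(S)=\chi(\cO_S)=d\,\chi(\cO_{S_1})/r$, which is arbitrarily large.
\end{proof}

\begin{rema}
The proof uses in an essential way that the base is elliptic. This is what makes the tensor $\gamma$ and the traces in Lemma \ref{rank2} constant. We do not know whether, over an arbitrary base, the general fiber of a non-isotrivial fibration of genus $4$ and relative irregularity $3$ must be a cyclic triple cover of an elliptic curve. Our method also does not apply to canonical pencils with a rational base, where the complement of $L$ in $f_*\omega_{S/\P^1}$ need not be flat.
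\end{rema}

\begin{thebibliography}{BHPV}

\bibitem[AN]{AN} D. Aulicino and C. Norton, \emph{Shimura--Teichm\"uller curves in genus 5}, J. Mod. Dyn. 16 (2020).

\bibitem[BGN]{BGN} M. \'A. Barja, V. Gonz\'alez-Alonso and J. C. Naranjo, \emph{Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. 739 (2018).

\bibitem[BPS]{BPS} M. \'A. Barja, R. Pardini and L. Stoppino, \emph{Linear systems on irregular varieties}, arXiv:1606.03290.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[Be]{Be} A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979).

\bibitem[Ch]{Ch} X. Chen, \emph{Xiao's conjecture on canonically fibered surfaces}, J. Math. Pures Appl. 108 (2017).

\bibitem[CP]{CP} A. Collino and G. P. Pirola, \emph{The Griffiths infinitesimal invariant for a curve in its Jacobian}, Duke Math. J. 78 (1995).

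\bibitem[Fu]{Fu} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978).

\bibitem[J]{J} Z. Jiang, \emph{On Severi type inequalities}, arXiv:1901.11207.

\bibitem[JS]{JS} Z. Jiang and H. Sun, \emph{Cohomological support loci of varieties of Albanese fiber dimension one}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[L\"u]{Lu} X. L\"u, \emph{Canonically fibered surfaces of general type}, J. Inst. Math. Jussieu 19 (2020).

\bibitem[Mi]{Mi} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984).

\bibitem[M\"o]{Mo} M. M\"oller, \emph{Shimura and Teichm\"uller curves}, J. Mod. Dyn. 5 (2011).

\bibitem[PPS]{PPS} G. Pareschi, M. Popa and C. Schnell, \emph{Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. 21 (2017).

\bibitem[Pi]{Pi} G. P. Pirola, \emph{On a conjecture of Xiao}, J. Reine Angew. Math. 431 (1992).

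\bibitem[X1]{X1} G. Xiao, \emph{L'irr\'egularit\'e des surfaces de type g\'en\'eral dont le syst\`eme canonique est compos\'e d'un pinceau}, Compositio Math. 56 (1985).

\bibitem[X2]{X2} G. Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. 1137, Springer, 1985.

\bibitem[X3]{X3} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987).

\end{thebibliography}

\end{document}
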